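# The optimal constant for covering directed cycles by arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that the directed $k$-cycles of a digraph can be covered by at most $\frac23k\,\nu_k^*$ arcs, where $\nu_k^*$ is the fractional packing number. For every $k\ge3$ we identify the optimal constant $\kappa_k$ in this inequality as the value of a coupling problem for uniform random variables. We show that $\alpha(k-1)\le\kappa_k\le\alpha k$ for an absolute constant $0.539<\alpha<6/11$, and that $\kappa_k>k/2$. This disproves Yuster's $k/2$ conjecture for every $k\ge3$, and the $3/2$ conjecture of McDonald, Puleo and Tennenhouse for directed triangles. The upper bound extends to every fixed digraph and is also optimal for every tournament.

## 1. Introduction

Digraphs have no loops. An *oriented graph* has at most one arc between any two vertices. Fix a digraph $H$ with at least one arc, and let $D$ be a directed multigraph with arc weights $w\ge0$. Unweighted means $w\equiv1$.

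A *cover* is a set of arcs meeting every copy of $H$, and $\tau_H(D)$ is the least weight of a cover. A *fractional cover* is a function $c:E(D)\to[0,1]$ with sum at least $1$ on every copy of $H$. By duality, the least value of $\sum_e w(e)c(e)$ is the fractional packing number $\nu_H^*(D)$. For unweighted $D$, the maximum number $\nu_H(D)$ of arc-disjoint copies is at most $\nu^*_H(D)$. The subscript $k$ stands for the directed cycle $\vec C_k$.

### Previous results

* McDonald, Puleo and Tennenhouse [10] proved $\tau_3\le2\nu_3$ and conjectured $\tau_3\le\frac32\nu_3$. Cooper, Grzesik, Kabela and Král' [1] proved $\tau_3\le\frac95\nu_3^*$.
* Yuster [13] proved $\tau_H\le f(H)\nu_H^*$ for a parameter $f(H)$ recalled in Section 2. This gives $\tau_k\le\frac23k\,\nu_k^*$ and $\tau_5\le\frac{25}8\nu_5^*$, improving the factor $k-1$ of Kortsarz, Langberg and Nutov [8]. He showed that no constant below $k/2$ is possible, and conjectured that $\tau_k\le\frac k2\nu_k$ for all sufficiently large digraphs.
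* Kalantarzadeh, Klein and Reis [5] obtained the factor $0.549(m+1)$ for covering the $m$-arc paths of an acyclic digraph, by rounding with random vertex labels. They do not discuss cycles, but their rounding also gives $\tau_k\le0.549k\,\nu_k^*$. They showed that their analysis with independent labels cannot beat $0.542$. That is a limit on the method, not a lower bound on the ratio.

So even with this transfer from [5], the optimal constant was only known to lie between $k/2$ and $0.549k$.

### New results

Let $K$ be the complete digraph on $\mathbb N$, with both arcs between every two vertices. A *uniform array* is a family of random variables $(U_{uv})_{uv\in E(K)}$, each uniform on $[0,1]$, with arbitrary dependence. Define

$$\kappa(H)=\inf\Big\{\rho:\ \text{some uniform array a.s. satisfies }\sum_{e\in E(H')}U_e\le\rho\text{ for every copy }H'\text{ of }H\text{ in }K\Big\},$$

and put $\kappa_k=\kappa(\vec C_k)$.

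**Theorem 1.**

(a) For every $H$ and every weighted directed multigraph $D$, we have $\tau_H(D)\le\kappa(H)\,\nu_H^*(D)$. Moreover $\kappa(H)\le f(H)$.

(b) Let $H$ be a directed cycle or a tournament, on at least three vertices, and let $0<\rho<\kappa(H)$. There is $\delta>0$ such that for every sufficiently large $n$, some unweighted $n$-vertex oriented graph $D$ satisfies
$$\tau_H(D)\ge\rho\,\nu_H^*(D)+\delta n^2 .$$

**Theorem 2.** There is a constant $\alpha$ with $0.539<\alpha<6/11$ such that for every $k\ge3$,
$$\max\Big\{\alpha(k-1),\ \frac k2+\frac1{12\pi^2}\Big\}\le\kappa_k\le\alpha k .$$
In addition, $\kappa_3\le13/8$.

**Corollary 3.** Let $k\ge3$.

1. Every weighted directed multigraph satisfies $\tau_k\le\frac6{11}k\,\nu_k^*$ and $\tau_3\le\frac{13}8\nu_3^*$.
2. The least $\rho$ such that $\tau_k\le\rho\,\nu_k+o(n^2)$ for $n$-vertex digraphs is exactly $\kappa_k$.
3. For every large $n$, some $n$-vertex oriented graph has $\tau_k>(\frac k2+\frac1{120})\nu_k$. Hence both conjectures above are false.

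The corollary follows from the two theorems and, for part 2, the bound $\nu_H^*\le\nu_H+o(n^2)$ of Nutov and Yuster [11]. We do not obtain closed forms for $\kappa_k$ or $\alpha$, and the counterexamples are not explicit.

We repeatedly use the following standard fact. If $Z$ has distribution function $G$ and $\Theta$ is an independent uniform variable on $[0,1]$, then
$$G(Z-)+\Theta\,\big(G(Z)-G(Z-)\big)$$
is uniform on $[0,1]$ and is at most $G(Z)$. We call it the *uniformization* of $Z$.

## 2. Proof of Theorem 1(a)

For each $\rho$, the laws of the arrays in the definition of $\kappa(H)$ form a weakly compact convex set, invariant under permutations of $\mathbb N$. So the infimum is attained. By averaging over the permutations of $\{1,\dots,n\}$ and taking a limit point, we obtain an optimal array that is *exchangeable*: its law is invariant under all injections $\mathbb N\to\mathbb N$.

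Assume $V(D)\subset\mathbb N$, and take an optimal array and an optimal fractional cover $c$. Let $F$ consist of the arcs $e=uv$ with $U_{uv}\le\kappa(H)c(e)$. A copy of $H$ avoiding $F$ would have $U$-sum greater than $\kappa(H)$, so $F$ is almost surely a cover. Its expected weight is at most $\kappa(H)\nu^*_H(D)$.

Write $m=|E(H)|$. Yuster's parameter is
$$f(H)=\inf_L\max\{m(1-p_L),\ m-\operatorname{disc}_H(L)\},\qquad p_L=\frac{|E(L)|}{|V(L)|^2}.$$
Here $L$ ranges over digraphs with at least one arc, and $m-\operatorname{disc}_H(L)$ is the largest number of arcs of $H$ that a map $V(H)\to V(L)$ can send to arcs of $L$.

Fix $L$ and put $p=p_L$. Map the vertices of $K$ independently and uniformly to $V(L)$, and take one further independent uniform variable $\Theta$. Set $U_{uv}=1-p\Theta$ if $uv$ is mapped to an arc, and $U_{uv}=(1-p)\Theta$ otherwise. This is a uniform array. A copy of $H$ with $j$ arcs of the first kind has sum
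$$(1-\Theta)j+\Theta m(1-p)\le\max\{j,\ m(1-p)\}.$$
Hence $\kappa(H)\le f(H)$. ∎

## 3. Proof of Theorem 1(b)

Let $H$ be as in Theorem 1(b). Call a fractional cover $c$ of a digraph $D$ *strong* if $\sum_{e\in E(H)}c(\varphi(e))\ge1$ for every homomorphism $\varphi:H\to D$, injective or not. The main step is the following.

**Proposition 4.** Let $\rho>0$. Suppose that
$$\tau_H(D)\le\rho\sum_e w(e)c(e)\tag{1}$$
for every finite digraph $D$ without parallel arcs, all weights $w\ge0$, and every strong fractional cover $c$. Then $\kappa(H)\le\rho$.

We first turn (1) into a random rounding rule that is consistent across a large family of digraphs. We then replace each arc by a gadget that predicts whether the arc would be kept, but contains no directed path between its ends. Such gadgets can be placed between all pairs of vertices at once, and their predictions give the array.

Fix a positive integer $q$ and let $T=\{0,1/q,\dots,1\}$. A *typed graph* is a finite or countable oriented graph in which each arc $e$ has a type $t(e)\in T$. A *blow-up* of a typed graph replaces each vertex by a countably infinite independent set, and each arc by all arcs between the corresponding sets, with the same direction and type.

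### 3.1 Spaces

For $H=\vec C_k$, a *space* is a set $X$ with functions $d_1,\dots,d_k:X^2\to T$ such that
$$d_j(x,x)=1,\qquad d_{i+j}(x,z)\le d_i(x,y)+d_j(y,z)\quad(i+j\le k).\tag{2}$$
Think of $d_j(x,y)$ as a lower bound on the total type of a $j$-arc walk from $x$ to $y$. We call each value $d_j(x,y)$ an *entry*. A pair $(u,v)$ of distinct points is *standard of type $t$* if
$$d_1(u,v)=t,\qquad d_{k-1}(v,u)=1-t,\qquad d_k(u,v)=d_k(v,u)=0,$$
and all other entries at $(u,v)$ and $(v,u)$ equal $1$.

For a tournament $H$, a *space* is a set $X$ with a single function $d_1:X^2\to T$ that equals $1$ on the diagonal and is a fractional cover of the complete digraph on $X$. A pair $(u,v)$ is *standard of type $t$* if $d_1(u,v)=t$ and $d_1(v,u)=1$.

In both cases $d_1$ is a strong fractional cover of the complete digraph on $X$. For cycles, a closed $k$-walk at $x$ has $d_1$-sum at least $d_k(x,x)=1$. For tournaments, every homomorphism is injective.

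A typed graph is *admissible* if its vertex set carries a space structure in which every arc $e$ is standard of type $t(e)$. Subgraphs of admissible graphs are admissible.

**Lemma 5.**

(a) Two finite spaces $X_1,X_2$ that agree on their intersection extend to a space on $X_1\cup X_2$.

(b) Two space structures on a finite set are joined by a sequence of space structures in which each step changes one entry. No entry on which the two agree is ever changed.

(c) Let $d\le d'$ be space structures on $X$ that differ in just one entry, at $(u,v)$. Replace $u$ by copies $u_1,\dots,u_n$ and $v$ by copies $v_1,\dots,v_n$. Pull back $d$ along the projection to $X$, but use $d'$ on an arbitrary set of pairs $(u_a,v_b)$. The result is a space.

(d) If $H$ is given types with sum at least $1$, its blow-up is admissible.

(e) A typed graph is admissible if it has no directed walk with three arcs and its underlying graph is triangle-free.

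*Proof for cycles.* (a) Consider chains $x=x_0,\dots,x_r=y$ in which each consecutive pair lies in $X_1$ or in $X_2$, together with positive integers $j_1+\dots+j_r=j$. The cost of such a chain is $\sum_s d_{j_s}(x_{s-1},x_s)$. Define the new $d_j(x,y)$ as the minimum of $1$ and all these costs. Concatenation gives the inequality in (2).

It remains to see that the old entries, including the diagonal, are unchanged. Let $x,y\in X_1$. An interior point of a chain that lies outside $X_1$ has both neighbours in $X_2$. By (2) in $X_2$, it can be omitted without increasing the cost. Once all points lie in $X_1$, (2) in $X_1$ shows that the cost is at least the old $d_j(x,y)$. The same holds for $X_2$.

(b) The pointwise maximum of two space structures is a space structure, so we may assume $d\le d'$. Raise the entries from $d$ to $d'$ one at a time, in nondecreasing order of the index $j$. If the left side of an inequality in (2) has not yet been raised, the inequality follows from that for $d$. Otherwise both entries on the right already have their final values, and it follows from that for $d'$.

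(c) Consider the inequality for a triple $x,y,z$. If their projections are distinct, the triple lies in a copy of $(X,d)$ or $(X,d')$. If $x,y$ or $y,z$ have the same projection, the right side is at least $1$. If $x,z$ have the same projection, the right side is at least its value under $d$, which is at least $1$.

(d) Let the parts be $V_a$, $a\in\mathbb Z_k$, with arcs of type $t_a$ from $V_a$ to $V_{a+1}$. For $x\in V_a$ and $y\in V_{a+j}$ set
$$d_j(x,y)=\begin{cases}\min\{1,\ t_a+\dots+t_{a+j-1}\},&1\le j\le k-2,\\ 1-t_{a-1},&j=k-1.\end{cases}$$
Set $d_k=0$ off the diagonal, and let all other entries be $1$. Every arc is standard.

In (2) we may assume that both entries on the right are below $1$. Then $x\in V_a$, $y\in V_{a+i}$ and $z\in V_{a+i+j}$ for some $a$. The case $i+j\le k-2$ is immediate. If $i+j=k-1$, the right side is $\sum_{b\ne a-1}t_b\ge1-t_{a-1}$. If $i+j=k$, it is either $\sum_b t_b$ or $1$.

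(e) Make every arc standard. Set $d_2(x,z)=0$ whenever there is a path $x\to y\to z$. Such $x,z$ are distinct and nonadjacent, so there is no conflict. Set $d_k=0$ off the diagonal, and let all other entries be $1$.

An entry $d_j(x,y)<1$ with $j<k$ is now of one of two kinds. Either there is a $j$-arc directed walk from $x$ to $y$ (a *forward* entry), or $j=k-1$ and $yx$ is an arc. Again assume that both entries on the right of (2) are below $1$.

If $i+j<k$, both are forward. So $i=j=1$, and the left side is $0$. If $i+j=k$, only $x=z$ needs checking. The two entries cannot both be forward, since there is no closed directed walk. So $x,y$ are adjacent, and the entries are $t$ and $1-t$ for some $t$.

*Proof for tournaments.* For (a), set all new entries to $1$. For (b), pass through the pointwise maximum; raising entries always gives a space. For (c), a copy of $H$ either uses two points with the same projection, and hence an entry $1$, or lies in a copy of $(X,d)$ or $(X,d')$.

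For (d) and (e), set $d_1=t$ on arcs and $d_1=1$ elsewhere. In (d), a copy of $H$ in the blow-up uses exactly one arc between every two parts. In (e), the typed graph contains no copy of $H$. ∎

### 3.2 A consistent rounding rule

By Lemma 5(a) and Fraïssé's theorem [3, §7.1], there is a countable space $\mathbb U$ with two properties. Every countable space embeds in $\mathbb U$, and every isomorphism between finite subspaces of $\mathbb U$ extends to an automorphism.

We combine this with the following theorem, much as Solecki [12] did for metric spaces.

**Theorem (Herwig and Lascar [2, Theorem 3.2]).** Let $\mathcal F$ be a finite family of finite structures in a finite relational language. Call a structure $\mathcal F$-free if no member of $\mathcal F$ has a relation-preserving map, injective or not, into it. Let $A$ be a finite substructure of an $\mathcal F$-free structure $M$. Let $p_1,\dots,p_s$ be partial automorphisms of $A$ that extend to automorphisms of $M$. Then $A$ is a substructure of a finite $\mathcal F$-free structure in which every $p_i$ extends to an automorphism.

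Below, $\chi(e)=1$ means that the arc $e$ is kept.

**Lemma 6.** Assume (1). One can assign to every admissible graph $G$ a law $\mu_G$ on functions $\chi:E(G)\to\{0,1\}$ so that:

(i) $\Pr[\chi(e)=0]\le\rho\,t(e)$ for every arc $e$;

(ii) almost surely, no copy of $H$ has $\chi=1$ on all its arcs;

(iii) every injective type-preserving homomorphism $G'\to G$ pulls $\mu_G$ back to $\mu_{G'}$.

The image in (iii) need not be an induced subgraph.

*Proof. Step 1: random covers.* Let $c$ be a strong fractional cover of a finite digraph $D$. Consider the closed convex set
$$\operatorname{conv}\{\mathbf 1_F:F\text{ a cover of }D\}+\mathbb R_{\ge0}^{E(D)}.$$
It contains $\rho c$, since a separating hyperplane would give weights $w\ge0$ violating (1). So there is a random cover $F$ with $\Pr[e\in F]\le\rho c(e)$ for every $e$.

*Step 2: invariance.* Regard $\mathbb U$ as a structure with the relations
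$$E_t=\{(x,y):x\ne y,\ d_1(x,y)=t\},\qquad t\in T.$$
Let $\mathcal F$ consist of the loops of each type, the ordered pairs carrying two different types, and the typings of $H$ with sum less than $1$. Then $\mathbb U$ is $\mathcal F$-free.

Let $A\subset\mathbb U$ be finite. Apply the Herwig–Lascar theorem to all isomorphisms between subspaces of $A$. We obtain a finite digraph $D\supseteq A$ without parallel arcs, whose types form a strong fractional cover. All these isomorphisms extend to type-preserving automorphisms of $D$.

Take the random cover of $D$ from Step 1 and apply an independent, uniformly random type-preserving automorphism. Restrict the indicator of its complement to $A$. This is a random function $\chi$ on the arcs of the complete digraph on $A$. It satisfies (ii) and $\Pr[\chi(e)=0]\le\rho d_1(e)$, and its law is invariant under isomorphisms between subspaces of $A$.

Let $A$ increase to $\mathbb U$ and take a subsequential limit of these laws. The limit has the same properties on $\mathbb U$. Pulling it back along an embedding gives every countable space a law, which does not depend on the embedding. These laws are consistent under embeddings of spaces.

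*Step 3: unobserved pairs do not matter.* Let $d,d'$ be space structures on a finite set $X$, and let $P$ be a set of ordered pairs of distinct points. Suppose that $d$ and $d'$ agree at $(x,y)$ and $(y,x)$ for every $(x,y)\in P$. We claim that $\chi|_P$ has the same law under $d$ and $d'$. (Related independence phenomena appear in Jahel and Tsankov [4].)

By Lemma 5(b), we may assume that $d\le d'$ differ in one entry, at $(u,v)$, and that neither $(u,v)$ nor $(v,u)$ is in $P$. Prescribe values for $\chi|_P$, and let $p$ and $p'$ be their probabilities under $d$ and $d'$.

Take a Hadamard matrix $(M_{ab})$ of order $n$. Form the space of Lemma 5(c), using $d'$ exactly where $M_{ab}=-1$. Consider the copy of $X$ containing $u_a$ and $v_b$. No pair of $P$ contains both $u$ and $v$, so the indicator of the prescribed values on this copy factors as $I_aI'_b$. Here $I_a,I'_b\in\{0,1\}$ are random variables indexed by $a$ alone and by $b$ alone. Therefore
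$$\mathbb E\sum_{a,b}M_{ab}I_aI'_b=\frac{p-p'}2\,n^2+\frac{p+p'}2\sum_{a,b}M_{ab}.$$
Since $M$ has operator norm $\sqrt n$, both sums have absolute value at most $n^{3/2}$. Thus $|p-p'|\le4/\sqrt n$. Letting $n\to\infty$ through powers of $2$ proves the claim.

Finally, for admissible $G$, choose a space structure witnessing admissibility and let $\mu_G$ be the law of $\chi|_{E(G)}$. By the claim, applied to finite sets of arcs, $\mu_G$ does not depend on the witness. A witness for $G$ pulls back to a witness for $G'$, which gives (iii). ∎

### 3.3 Links

For $t\in T$, let $J_t$ have vertices $a_0,a_1,\dots$ and $b_0,b_1,\dots$ and all arcs $a_ib_j$, each of type $t$. It is admissible by Lemma 5(e). Let $J_t^-$ be $J_t$ without the arc $a_0b_0$. Choose a Borel function $\Phi_t$ with values in $[0,1]$ such that, under $\mu_{J_t}$,
$$\Phi_t(\chi|_{J_t^-})=\mathbb E\big[\chi(a_0b_0)\ \big|\ \chi|_{J_t^-}\big].$$

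A *$t$-link from $u$ to $v$* in an admissible graph is a labelled copy of $J_t^-$ with $a_0=u$ and $b_0=v$. Its other vertices are *internal*. Its *value* is $\Phi_t$ applied to the restriction of $\chi$. Links play a role similar to the connectors of Lovász and Szegedy [9].

In $J_t$, the event $\Phi_t=0$ almost surely implies $\chi(a_0b_0)=0$. So by Lemma 6, every $t$-link satisfies
$$\Pr[\text{its value is }0]\le\rho t.\tag{3}$$

**Lemma 7.** Give $H$ types with sum at least $1$. Form $\widetilde H$ by replacing each arc by a link of the same type, using disjoint sets of new internal vertices. Then $\widetilde H$ is admissible, and almost surely one of these links has value $0$.

*Proof.* Work in the blow-up of $H$, which is admissible by Lemma 5(d). Call its parts $V_x$, $x\in V(H)$. For each arc $e=xy$ reserve vertices $a^e_1,a^e_2,\ldots\in V_x$ and $b^e_1,b^e_2,\ldots\in V_y$. Choose all of them distinct, leaving infinitely many unreserved vertices in each part.

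For unreserved $u\in V_x$ and $v\in V_y$, let $W_e(u,v)$ be the value of the link from $u$ to $v$ with these internal vertices. Put
$$R_e(u,v)=\chi(uv)-W_e(u,v).$$
We claim that for unreserved $u\ne u'$ in $V_x$ and $v\ne v'$ in $V_y$,
$$\mathbb E\big[R_e(u,v)R_e(u,v')R_e(u',v)R_e(u',v')\big]=0.\tag{4}$$

We use the standard contraction argument from the theory of exchangeable arrays (see [6]). Let $\mathcal G$ be the $\sigma$-field generated by $\chi$ on the link from $u$ to $v$. Adding $u'$ and $v'$ as internal vertices gives a larger link from $u$ to $v$, with $\sigma$-field $\mathcal G'\supseteq\mathcal G$.

Each of the two links forms a copy of $J_{t(e)}$ together with the arc $uv$. By Lemma 6(iii), $\mathbb E[\chi(uv)\mid\mathcal G]$ and $\mathbb E[\chi(uv)\mid\mathcal G']$ have the same law, and hence the same $L^2$ norm. The first is an orthogonal projection of the second, so they are equal. Hence $\mathbb E[R_e(u,v)\mid\mathcal G']=0$. The other three factors in (4) are $\mathcal G'$-measurable, which proves (4).

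Choose a set $S_x$ of $n$ unreserved vertices in each part. For $e=xy$ define
$$\|R_e\|_\square^4=n^{-4}\sum_{u,u'\in S_x}\ \sum_{v,v'\in S_y}R_e(u,v)R_e(u,v')R_e(u',v)R_e(u',v')\ \ge0.$$
By (4) and $|R_e|\le1$, we have $\mathbb E\|R_e\|_\square^4\le2/n$. Two applications of Cauchy–Schwarz give
$$\Big|n^{-2}\sum_{u,v}R_e(u,v)\,\beta(u)\,\beta'(v)\Big|\le\|R_e\|_\square\qquad\text{whenever }|\beta|,|\beta'|\le1.\tag{5}$$

By Lemma 6(ii), the average of $\prod_{xy\in E(H)}\chi(u_xu_y)$ over $(u_x)\in\prod_xS_x$ is almost surely $0$. Replace the factors $\chi$ by $W_e$, one arc at a time. When $e=xy$ is replaced and all variables other than $u_x,u_y$ are fixed, the product of the other factors has the form $\beta(u_x)\beta'(u_y)$, because $H$ is oriented. So by (5) the average changes by at most $\|R_e\|_\square$. Taking expectations,
$$\operatorname*{avg}_{(u_x)}\ \mathbb E\prod_{e=xy}W_e(u_x,u_y)\le|E(H)|\,(2/n)^{1/4}.$$

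For every choice of $(u_x)$, the links involved form a copy of $\widetilde H$. In particular, $\widetilde H$ is admissible. By Lemma 6(iii), each expectation on the left equals the expected product of the link values under $\mu_{\widetilde H}$. Letting $n\to\infty$ shows that this is $0$. ∎

*Proof of Proposition 4.* Start with the independent set $\mathbb N$. For every ordered pair $u\ne v$ and every $t\in T$, attach a $t$-link from $u$ to $v$ with new internal vertices. Call the resulting typed graph $B$.

Every internal vertex is a source or a sink, and $\mathbb N$ is independent. So $B$ has no directed walk with three arcs. A triangle would contain two adjacent internal vertices and so would lie in a single link, but links are bipartite. Thus $B$ is admissible by Lemma 5(e).

Sample $\chi$ from $\mu_B$. Let $g_{uv}$ be the largest $t$ for which the $t$-link from $u$ to $v$ has positive value. It exists almost surely, by (3) with $t=0$.

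Apply Lemmas 7 and 6(iii) to each of the countably many pairs consisting of a copy $H'$ of $H$ in $K$ and a typing of $H'$ with sum at least $1$. It follows that almost surely
$$\sum_{e\in E(H')}g_e<1\quad\text{for every copy }H'.$$
In particular $g_{uv}<1$. For $s\in T\setminus\{1\}$, (3) gives $\Pr[g_{uv}\le s]\le\rho(s+1/q)$. So the uniformization $U_{uv}$ of $g_{uv}$ satisfies $U_{uv}\le\rho(g_{uv}+1/q)$.

This array shows that $\kappa(H)\le\rho(1+|E(H)|/q)$. Let $q\to\infty$. ∎

### 3.4 Removing the weights

Let $0<\rho<\kappa(H)$. By Proposition 4, there are a finite digraph $D$, weights $w$ and a strong fractional cover $c$ with
$$\tau_H(D)>\rho\sum_ew(e)c(e).\tag{6}$$
Scale so that $w\le1/2$, and put $w=0$ on non-arcs.

Replace each vertex $x$ by a set $V_x$ of size $n$. Independently for each unordered pair $\{u,v\}$ with $u\in V_x$, $v\in V_y$ and $x\neq y$, insert the arc $uv$ with probability $w(xy)$, the arc $vu$ with probability $w(yx)$, and neither otherwise.

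By Hoeffding's inequality and a union bound, we can choose the resulting oriented graphs $D_n$ with the following property. Uniformly over all $A\subseteq V_x$ and $A'\subseteq V_y$, the number of arcs from $A$ to $A'$ is $w(xy)|A||A'|+o(n^2)$.

Since $c$ is strong, it pulls back to a fractional cover of $D_n$. Hence
$$\nu_H^*(D_n)\le\Big(\sum_ew(e)c(e)+o(1)\Big)n^2.\tag{7}$$

Let $F$ be any cover of $D_n$. Fix $\gamma>0$, and then a sufficiently small $\varepsilon\in(0,\gamma)$. Apply Szemerédi's regularity lemma, in its many-colour form [7], to $D_n-F$. It splits each $V_x$ into $\ell$ nearly equal clusters, with $\ell$ bounded independently of $n$. For every arc $xy$ of $D$, all but $\varepsilon\ell^2$ of the cluster pairs from $V_x$ to $V_y$ are $\varepsilon$-regular in that direction.

Choose one cluster in each $V_x$, independently and uniformly. By the embedding lemma for regular pairs [7], the arcs $xy$ whose chosen pair is irregular or has density below $\gamma$ form a cover of $D$. If $\pi_{xy}$ is the fraction of cluster pairs from $V_x$ to $V_y$ with density below $\gamma$, it follows that
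$$\sum_{xy}w(xy)\pi_{xy}\ge\tau_H(D)-\varepsilon|E(D)|.$$
In each pair of density below $\gamma$, the set $F$ contains at least $(w(xy)-\gamma-o(1))(n/\ell)^2$ arcs. Thus $|F|\ge(\tau_H(D)-2\gamma|E(D)|-o(1))n^2$.

As $\gamma$ is arbitrary, $\tau_H(D_n)\ge(\tau_H(D)-o(1))n^2$. Together with (6) and (7), this proves Theorem 1(b) for orders divisible by $|V(D)|$. For the other orders, add isolated vertices. ∎

## 4. Proof of Theorem 2

Call $a$ *feasible* if there is an exchangeable sequence of real random variables $(X_v)_{v\in\mathbb N}$ with
$$\Pr[a+X_2-X_1\le t]\le t\qquad\text{for all }t\ge0.$$
By uniformization, this condition holds exactly when some uniform array satisfies, almost surely,
$$U_{uv}\le a+X_v-X_u\qquad(u\ne v).\tag{8}$$
Let $\alpha$ be the infimum of the feasible numbers. This is the label problem of [5], with exchangeable labels in place of independent ones.

### 4.1 The bounds $\alpha(k-1)\le\kappa_k\le\alpha k$

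Summing (8) around a cycle gives $\kappa_k\le\alpha k$.

Conversely, take an exchangeable optimal array for $\kappa_k$. Let $\phi_j(v)$ be the supremum of the $U$-sums of the $j$-arc directed paths of $K$ ending at $v$, with $\phi_0=0$. Every path with $k-1$ arcs lies in a $k$-cycle, so $\phi_{k-1}\le\kappa_k$.

Let $u\ne v$. Restricting the supremum that defines $\phi_j(u)$ to paths avoiding $v$ cannot increase it, and by exchangeability does not change its law. So it almost surely does not change its value. Hence
$$\phi_{j+1}(v)\ge\phi_j(u)+U_{uv}.$$
Averaging over $j=0,\dots,k-2$ gives (8) with
$$a=\frac{\kappa_k}{k-1},\qquad X_v=\frac1{k-1}\sum_{j=0}^{k-2}\phi_j(v).$$
The sequence $(X_v)$ is exchangeable, so $\alpha\le\kappa_k/(k-1)$.

### 4.2 The bound $\alpha<6/11$

Choose one number $Y$ uniformly from $[20,22]$. Given $Y$, choose labels $\xi_v$ independently as follows:

* $Y$ or $-Y$ (an *end* label), with probability $1/5$ each;
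* uniform on $[-21,21]$ (*wide*), with probability $1/2$;
* uniform on $[-7,7]$ (*narrow*), with probability $1/10$.

The function $h(y)=\Pr[|\xi_1-\xi_2|\le y]$, $y\ge0$, is the following mixture.

| Labels | Probability | Distribution function of the distance |
|---|---|---|
| equal ends | $0.08$ | $1$ |
| opposite ends | $0.08$ | $(y-40)/4$ on $[40,44]$ |
| wide, wide | $0.25$ | $1-(1-y/42)^2$ on $[0,42]$ |
| narrow, narrow | $0.01$ | $1-(1-y/14)^2$ on $[0,14]$ |
| end, wide | $0.40$ | $y/42$ on $[0,41]$; $1-(43-y)^2/168$ on $[41,43]$ |
| wide, narrow | $0.10$ | $y/21$ on $[0,14]$; $1-(28-y)^2/588$ on $[14,28]$ |
| end, narrow | $0.08$ | $(y-13)^2/56$ on $[13,15]$; $(y-14)/14$ on $[15,27]$; $1-(29-y)^2/56$ on $[27,29]$ |

Put $z=y/21$ and $r(y)=h(y)-0.5204z$. We claim that
$$|r(y)|\le0.0909\qquad(0\le y\le44).\tag{9}$$

The table shows that $r$ is concave on $[15,40]$ and on $[40,44]$. On $[13,15]$ it is continuously differentiable and convex, because
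$$\frac{0.16}{56}>\frac{0.5}{1764}+\frac{0.02}{196}+\frac{0.2}{588}.$$

For the upper bound in (9):

* On $[0,13]$, $r=0.08+0.0596z-0.085z^2\le0.08+0.0596^2/0.34<0.0905$.
* On $[15,27]$, $r=-\frac7{300}+0.2496z-0.1375z^2$. The maximum is $-\frac7{300}+0.2496^2/0.55<0.09$, attained at the interior point $y\approx19.06$. By concavity this bounds $r$ on all of $[15,40]$.
* On $[13,15]$, convexity reduces the bound to the two endpoints, which are covered above.
* On $[40,44]$, $r\le1-0.5204\cdot\frac{40}{21}<0.01$.

For the lower bound on $[0,15]$, the three rows involving a wide label give $h\ge0.08+0.75\,y/42$. So $r>-0.03$ there. By concavity it remains to check two values:
$$r(40)=0.92-\frac{0.4}{21}-\frac{0.25}{441}-0.5204\cdot\frac{40}{21}=-0.09085\ldots,$$
$$r(44)=1-0.5204\cdot\frac{44}{21}=-0.09036\ldots.$$
This proves (9).

The difference $\xi_v-\xi_u$ is symmetric, lies in $[-44,44]$, and has no atom except at $0$. Its distribution function $G$ therefore equals $(1+h(y))/2$ for $y\ge0$ and $(1-h(-y))/2$ for $y<0$. By (9),
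$$G(y)\le0.54545+\frac{0.2602}{21}\,y\qquad(|y|\le44).$$
Uniformizing $\xi_v-\xi_u$ gives (8) with $X_v=0.2602\,\xi_v/21$ and $a=0.54545<6/11$.

### 4.3 The bound $\alpha>0.539$

For real numbers $x_1,\dots,x_n$ and $\omega$, expanding $|\sum_ve^{i\omega x_v}|^2\ge0$ gives
$$\operatorname*{avg}_{u\ne v}\ \cos\omega(x_v-x_u)\ge-\frac1{n-1}.\tag{10}$$
So $\Delta=X_2-X_1$ satisfies $\mathbb E\cos\omega\Delta\ge0$ for every exchangeable sequence. The cosine argument of [5] therefore still applies, and we include it for completeness.

Let $a\le6/11$ be feasible, and put $\eta=a-\frac12$ and $\omega=4.5/a$. The quantile function $Q$ of $\Delta$ satisfies $Q(s)\ge s-a$. By the symmetry of $\Delta$, also $Q(s)\le s-1+a$ almost everywhere. Thus $\eta\ge0$, and $|Q(\frac12+x)-x|\le\eta$ for almost every $x\in(0,\frac12)$. Consequently
$$0\le\tfrac12\,\mathbb E\cos\omega\Delta\le\eta+\int_\eta^{\pi/\omega}\cos\omega(x-\eta)\,dx+\int_{\pi/\omega}^{1/2}\cos\omega(x+\eta)\,dx=\eta+\frac{2\sin\omega\eta+\sin4.5}{\omega}.$$
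Hence $3\omega\eta\ge-\sin4.5$, that is, $a\ge6.75/(13.5+\sin4.5)=0.53903\ldots$.

### 4.4 The bound $\kappa_k\ge k/2+1/(12\pi^2)$

Take an optimal array, and put $V_e=U_e-\frac12$ and $\varepsilon=\kappa_k-k/2$. For every directed $k$-cycle $C$, the slack
$$S(C)=\varepsilon-\sum_{e\in C}V_e$$
is nonnegative and has expectation $\varepsilon$.

Restrict to the vertices $1,\dots,n$. Let $S_{uv}$, $S_v$ and $\bar S$ be the averages of $S(C)$ over the $k$-cycles through the arc $uv$, over those through the vertex $v$, and over all $k$-cycles. Each is nonnegative with expectation $\varepsilon$.

Let $I_v$, $O_v$ and $\bar V$ be the averages of $V_e$ over the arcs entering $v$, the arcs leaving $v$, and all arcs. With errors bounded deterministically by $O_k(1/n)$,
$$\begin{aligned}S_{uv}&=\varepsilon-V_{uv}-I_u-O_v-(k-3)\bar V+O(1/n),\\ S_v&=\varepsilon-I_v-O_v-(k-2)\bar V+O(1/n),\\ \bar S&=\varepsilon-k\bar V.\end{aligned}$$
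Therefore
$$V_{uv}-(I_v-I_u)=S_v-S_{uv}+\frac{\varepsilon-\bar S}{k}+O(1/n),$$
and so
$$\mathbb E\,|V_{uv}-(I_v-I_u)|\le\Big(2+\frac2k\Big)\varepsilon+O(1/n)\le\frac83\varepsilon+O(1/n).$$

Since $V_{uv}$ is uniform on $[-\frac12,\frac12]$, we have $\mathbb E\cos3\pi V_{uv}=-2/(3\pi)$. On the other hand, by (10) the average of $\cos3\pi(I_v-I_u)$ over $u\ne v$ is at least $-1/(n-1)$. The function $\cos3\pi x$ is $3\pi$-Lipschitz, so letting $n\to\infty$ gives
$$\frac2{3\pi}\le3\pi\cdot\frac83\,\varepsilon .$$
Thus $\varepsilon\ge1/(12\pi^2)$.

### 4.5 The bound $\kappa_3\le13/8$

Choose independent labels $\xi_v$ that equal $0$ or $1$ with probability $1/4$ each and are otherwise uniform on $[0,1]$. Then
$$\Pr[|\xi_u-\xi_v|\le y]=\tfrac18+y-\tfrac14y^2\qquad(0\le y<1),$$
and the distance has atoms of mass $1/8$ at $0$ and at $1$. Let $Z_{uv}=Z_{vu}$ be the uniformization of $|\xi_u-\xi_v|$.

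Order the vertices by label, breaking ties with independent uniform variables. For $u\prec v$ set $U_{uv}=(1+Z_{uv})/2$ and $U_{vu}=(1-Z_{uv})/2$. By symmetry, the event $u\prec v$ has probability $1/2$ and is independent of $Z_{uv}$. So this is a uniform array.

For $u\prec v\prec w$, the two directed triangles on these vertices have sums $\frac32\pm\frac12\Lambda$, where $\Lambda=Z_{uv}+Z_{vw}-Z_{uw}$. Put $x=\xi_v-\xi_u$ and $y=\xi_w-\xi_v$.

If $x,y>0$, then $\Lambda=\frac18+\frac12xy-\theta$ with $0\le\theta\le\frac18$ and $xy\le\frac14$. If $x=0$, then $0\le Z_{uv}\le\frac18$ and $|Z_{vw}-Z_{uw}|\le\frac18$. The case $y=0$ is symmetric. In all cases $|\Lambda|\le\frac14$, so $\kappa_3\le13/8$. This completes the proof of Theorem 2. ∎

## 5. Further consequences

**An algorithm.** For fixed $k$, the weighted $\vec C_k$-cover problem has a deterministic polynomial-time $\frac6{11}k$-approximation.

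Compute an optimal fractional cover $c$. Round the variables $X_v$ of Section 4.2 down to multiples $X'_v$ of $10^{-6}$. Then (8) holds for $X'$ with $a=6/11$. Delete an arc $e=uv$ when
$$a+X'_v-X'_u\le ak\,c(e).$$
Summing around a cycle shows that this gives a cover. By (8), each arc is deleted with probability at most $ak\,c(e)$. The law of the rounded labels is a fixed finite mixture of product measures on a fixed finite set, with rational probabilities. So the method of conditional expectations applies.

**Paths and Eulerian digraphs.** Every $m$-arc path in $K$, $m\ge2$, lies in an $(m+1)$-cycle. Theorem 1(a) therefore gives the factor $\frac6{11}(m+1)$ for covering such paths, improving the factor $0.549(m+1)$ of [5]. If every vertex of $H$ has equal in-degree and out-degree, summing (8) gives $\kappa(H)\le\alpha|E(H)|$.

**Transitive tournaments.** Yuster [13] showed that $f(H)\le\lfloor r^2/4\rfloor$ for every $r$-vertex tournament. For transitive $H$ and $r\ge3$, this constant is optimal.

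Indeed, take any uniform array and any $\varepsilon>0$. With positive probability, at least an $\varepsilon$ fraction of the arcs from one large vertex set to a disjoint one have $U_e>1-\varepsilon$. By the Kővári–Sós–Turán theorem, these arcs contain a complete bipartite graph with sides $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. It extends to a copy of $H$ in $K$. So $\kappa(H)=\lfloor r^2/4\rfloor$, and Theorem 1(b) applies.
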